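\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[OT2,T1]{fontenc}
\usepackage{tikz-cd}
\usepackage{hyperref}

\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thmABC}{Theorem}
\renewcommand{\thethmABC}{\Alph{thmABC}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathscr F}
\newcommand{\cL}{\mathscr L}
\newcommand{\cS}{\mathscr S}
\newcommand{\cX}{\mathscr X}
\newcommand{\cY}{\mathscr Y}
\newcommand{\IHom}{\operatorname{\mathcal{H}\!\mathit{om}}}
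\newcommand{\lang}{\longrightarrow}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[A short proof of Poitou-Tate duality]
{A short proof of Poitou-Tate duality for arithmetic schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
For a finite Galois module over a global field, the theorem of Poitou and Tate
describes the kernel and the cokernel of the localization map in terms of the dual
module, see \cite[(8.6.7),\,(8.6.10)]{NSW}. Geisser and Schmidt \cite{GS} extended
it to regular arithmetic schemes of any dimension. This note gives a short proof of
their result (the notation is collected in Section~\ref{notation}).

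\medskip
Fix a global field $k$, a nonempty and possibly infinite set $S$ of places which
includes the set $S_\infty$ of archimedean ones, and an integer $m\ge1$ that is a
unit on $\cS=\Spec\cO_S$. Consider a regular scheme $\cX$ which is separated, flat,
of finite type and of relative dimension $r$ over $\cS$. For a locally constant,
constructible sheaf $\cF$ of $\Z/m\Z$-modules on $\cX$, write $\cF'=\cF^\vee(r+1)$.
With $X_v=\cX\otimes_{\cO_S}k_v$, there are localization maps
\begin{align*}
\lambda_i&: H^i(\cX,\cF)\lang
P^i(\cX,\cF):=\sideset{}{'}\prod_{v\in S}\hat H^i(X_v,\cF),\\
\lambda_{i,c}&: H^i_c(\cX,\cF)\lang
P^i_c(\cX,\cF):=\sideset{}{'}\prod_{v\in S}\hat H^i_c(X_v,\cF),
\end{align*}
the products being restricted with respect to the unramified classes. Their kernels
are the \emph{Shafarevich-Tate groups} $\Sha^i(\cX,\cS,\cF)$ and
$\Sha^i_c(\cX,\cS,\cF)$.

\begin{thmABC}[Poitou-Tate duality]\label{thmA}
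For every $i\in\Z$ there is a perfect pairing of finite groups
\[
\Sha^i(\cX,\cS,\cF)\times\Sha^{2r+3-i}_c(\cX,\cS,\cF')\lang\Q/\Z.
\]
\end{thmABC}

A continuous homomorphism is called \emph{strict} if it is open onto its image, and
\emph{proper} if every compact set has compact preimage.

\begin{thmABC}[Poitou-Tate exact sequence]\label{thmB}
The maps $\lambda_i$ are proper with finite kernel. They fit into an exact sequence
of\/ $6r+9$ topological groups
\[
\begin{array}{r@{\;}c@{\;}c@{\;}c@{\;}c@{\;}c@{\;}l}
0\to&H^0(\cX,\cF)&\to&P^0(\cX,\cF)&\to&H^{2r+2}_c(\cX,\cF')^\vee&\to\cdots\\[3pt]
\cdots\to&H^i(\cX,\cF)&\xrightarrow{\lambda_i}&P^i(\cX,\cF)&\to&
H^{2r+2-i}_c(\cX,\cF')^\vee&\to\cdots\\[3pt]
\cdots\to&H^{2r+2}(\cX,\cF)&\to&P^{2r+2}(\cX,\cF)&\to&H^0_c(\cX,\cF')^\vee&\to0
\end{array}
\]
in which all maps are strict. The three columns consist of discrete, locally compact
and compact groups, respectively. In degrees $i\ge2r+3$ the map $\lambda_i$ is
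bijective and $P^i(\cX,\cF)=\prod_{v\in S_\infty}\hat H^i(X_v,\cF)$.
\end{thmABC}

The case of a smooth variety over $k$, and the idea of reducing to complexes on the
base, are due to S.~Saito \cite{Sa}. Geisser and Schmidt treat regular schemes by
means of Bloch's cycle complexes and Gabber's purity theorem. It is known that the
necessary formula for $Rf^!$ can be had from purity without cycle complexes, see
Jannsen-Saito-Sato \cite[\S0.2]{JSS}, Riou \cite{Ri} and Khan \cite{Kh}; we include a
deduction of a few lines. Inserting this formula into \cite{GS}, however, leaves the
arithmetic part of that proof in place. On top of Artin-Verdier duality, that part
uses duality over local fields, duality over henselian valuation rings, the exact
orthogonality of the unramified subgroups, and Pontryagin duality between restricted
products. Moreover, $\lambda_i$ arises there as the transpose of a boundary map, so
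that recognizing it requires the local and global dualities to be compatible.

The proof below omits all of these steps. We take the cone of the localization map
itself, and identify its cohomology by excision and Artin-Verdier duality. This gives
the exact sequence together with its topology. By naturality in the coefficients, the
sequence yields a \emph{surjection} from each Shafarevich-Tate group onto the dual of
the other one, and Theorem~\ref{thmA} follows by comparing orders. Local duality is
thus present only inside the classical Artin-Verdier theorem, which \cite{GS} assumes
as well. The symmetry between the two groups comes from Deligne's biduality theorem in
dimension one, and his generic base change theorem lets us use completions throughout.
We also obtain the compactly supported sequence \cite[Thm.~C]{GS}. The supplements in
\cite[\S7]{GS} on singular schemes and non-invertible coefficients, whose statements
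involve cycle complexes, are not considered.

Deriving Poitou-Tate sequences from Artin-Verdier duality by a limit process is an
established method, see Harari-Szamuely \cite{HS}, \v{C}esnavi\v{c}ius \cite{Ce} and
Demarche-Harari \cite{DH}, where it is combined with local duality. Our cones are
Selmer complexes in the sense of Nekov\'a\v{r} \cite{Ne}, and a formulation of the
classical theorem through the fibre of an adelic localization map appears in Clausen
\cite{Cl}. Comparing orders is a familiar device, too. The contribution of this note
is an arrangement of these ideas in which the local steps listed above are not needed.

\section{Notation and conventions}\label{notation}

All sheaves and cohomology groups are \'etale. We write:

\begin{itemize}
\item $\Lambda=\Z/m\Z$, $\mu=\mu_m=\Lambda(1)$ and $\cF^\vee=\IHom(\cF,\Lambda)$
\item $M^\vee$ for the Pontryagin dual of a locally compact abelian group $M$
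\item $k_v$ for the completion at $v$, and $\cO_v$ for its valuation ring if
$v\notin S_\infty$
\item $U_T=\Spec\cO_T$ for the spectrum of the ring of $T$-integers
\item $D^b_c(U)$ for the derived category of complexes of sheaves of
$\Lambda$-modules on $U$ with bounded, constructible cohomology
\item $DA=R\IHom_\Lambda(A,\mu)$, so that $H^n(U,DA)=\Hom_{D^b_c(U)}(A,\mu[n])$
\item $\hat H^n(k_v,-)$ for Tate hypercohomology if $v\in S_\infty$ (zero if $v$ is
complex), and for ordinary hypercohomology otherwise.
\end{itemize}

\noindent
Pull-backs of a complex are denoted by the same letter. As in \cite{GS}, compact
supports are taken relative to the base: if $g:X\to B$ is the structure morphism, with
$B$ one of $\cS$, $\Spec\cO_v$, $\Spec k_v$, then $H^i_c(X,\cF)=H^i(B,Rg_!\cF)$.
Likewise $\hat H^i(X_v,\cF)=\hat H^i(k_v,Rg_*\cF)$ and
$\hat H^i_c(X_v,\cF)=\hat H^i(k_v,Rg_!\cF)$.

There is nothing to prove for $m=1$, so let $m>1$. Then $S$ contains a nonarchimedean
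place $v_0$. The letter $T$, with or without decoration, stands for a \emph{finite}
subset of $S$ which contains $S_\infty\cup\{v_0\}$ and for which $m$ is invertible on
$U_T$. We have $\cS=\varprojlim U_T$, and we use freely that cohomology turns such
limits into direct limits \cite[VII,\,5.8]{SGA4}.

The pair $(\cX,\cF)$ extends to a model $(\cY,\cF)$ over some $U_T$. For
$v\in S\smallsetminus T$, a cohomology class on $X_v$, with or without compact support,
is \emph{unramified} if it comes from $\cY\otimes_{\cO_T}\cO_v$. Two models give the
same notion for almost all $v$.

\section{The dualizing complex}\label{geometry}

Let $U=U_T$ and let $f:\cY\to U$ be separated and of finite type. We use the following
standard results.

\begin{enumerate}
\item[(a)] The functor $Rf_!$ preserves $D^b_c$ and commutes with base change
\cite[XVII, 5.2.6, 5.3.6]{SGA4}. Its right adjoint satisfies
$D(Rf_!\cF)\cong Rf_*R\IHom(\cF,Rf^!\mu)$, and $Rg^!\cong g^*(d)[2d]$ for a smooth,
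separated, finite type morphism $g$ of relative dimension $d$ between noetherian
$\Z[1/m]$-schemes \cite[XVIII, 3.1.10, 3.2.5]{SGA4}.
\item[(b)] (Biduality) The functor $D$ preserves $D^b_c(U)$, and $A\cong DDA$ for every
$A\in D^b_c(U)$ \cite[1.6, 4.3]{De}.
\item[(c)] (Generic base change) For a constructible sheaf $\cF$ of $\Lambda$-modules on
$\cY$ there is a dense open subscheme of $U$ over which the formation of $Rf_*\cF$
commutes with arbitrary base change \cite[1.9]{De}.
\item[(d)] (Purity) If $\iota$ is a closed immersion of pure codimension $c$ between
regular noetherian $\Z[1/m]$-schemes, then $R\iota^!\Lambda\cong\Lambda(-c)[-2c]$
\cite[2.1.1]{Fu}, \cite[3.1.1]{Ri}.
\end{enumerate}

\begin{proposition}\label{dualizing}
Suppose that $\cY$ is regular and flat over $U$, with generic fibre of pure
dimension~$r$. Then $Rf^!\Lambda\cong\Lambda(r)[2r]$.
\end{proposition}

\begin{proof}
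If $k$ has characteristic $p>0$, then $\cY$ and $U$ are smooth over the perfect field
$\mathbb F_p$, of dimensions $r+1$ and $1$. Applying (a) to both structure morphisms
gives $Rf^!\Lambda(1)[2]\cong\Lambda(r+1)[2r+2]$.

Let $k$ be a number field. An affine open $V\subset\cY$ admits a closed immersion
$\iota:V\to\mathbb A^N_U$. Its codimension is $N-r$, because the generic points of $V$
lie in the generic fibre. By (a) and (d),
\[
(Rf^!\Lambda)|_V\cong R\iota^!\Lambda(N)[2N]\cong\Lambda(r)[2r].
\]
Hence $Rf^!\Lambda\cong\cL[2r]$ for a locally constant, constructible sheaf $\cL$. The
generic fibre is regular over a field of characteristic zero, so $f$ is smooth on a
dense open subscheme of $\cY$, and there $\cL\cong\Lambda(r)$ by (a). On a normal
scheme, an isomorphism of locally constant, constructible sheaves extends from any
dense open subscheme.
\end{proof}

\begin{corollary}\label{exchange}
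If moreover $\cF$ is locally constant and constructible on $\cY$, then $Rf_!\cF$ and
$Rf_*\cF$ lie in $D^b_c(U)$, and
\[
D(Rf_!\cF)\cong Rf_*\cF'[2r],\qquad D(Rf_*\cF)\cong Rf_!\cF'[2r].
\]
\end{corollary}

\begin{proof}
As $\Lambda$ is self-injective, $R\IHom(\cF,\Lambda(r+1))=\cF'$ and $\cF''=\cF$. So the
first formula follows from (a) and Proposition~\ref{dualizing}. For $\cF'$ it reads
$Rf_*\cF\cong D(Rf_!\cF'[2r])$, and (b) gives the rest.
\end{proof}

\section{Local cohomology groups}\label{local}

In Sections \ref{local}--\ref{main} we fix a set $T_0$ and a complex
$A\in D^b_c(U_{T_0})$, and all sets $T$ contain $T_0$. After enlarging $T_0$, the
cohomology sheaves of $A$ are locally constant near every $v\in S\smallsetminus T_0$.
Nothing is assumed at the closed points of $\cS$.

Choose a bounded below injective resolution $A\to I$. The terms of $I$ are acyclic on
\'etale $U_{T_0}$-schemes, hence on the henselian local rings of $U_{T_0}$ and on the
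henselizations of $k$. Completion does not change the cohomology of these: in the first
case it is the cohomology of the closed point, and in the second case the absolute
Galois group stays the same. Thus $\Gamma(U_T,I)$, $\Gamma(\cO_v,I)$ and
$\Gamma(k_v,I)$ compute the respective hypercohomology groups of $A$.

Put $\hat\Gamma(k_v,I)=\Gamma(k_v,I)$ for nonarchimedean $v$, and $\hat\Gamma(k_v,I)=0$
for complex $v$. For real $v$, view $I|_{k_v}$ as a complex $J$ of modules over the
Galois group $G=\{1,\sigma\}$, and let $\hat\Gamma(k_v,I)$ be the direct sum total
complex of
\[
\cdots\lang J\xrightarrow{1+\sigma}J\xrightarrow{1-\sigma}J
\xrightarrow{1+\sigma}J\lang\cdots,
\]
where the map leaving column $0$ is $1-\sigma$. It is the direct limit of the Tate
complexes of the bounded complexes $\tau_{\le j}J$, and it contains $J^G$ in
column~$0$. In all cases, then, $\hat\Gamma(k_v,I)$ computes $\hat H^*(k_v,A)$ and
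receives a map from $\Gamma(k_v,I)$, functorially in $I$.

The groups $H^n(\cO_v,A)$ and $\hat H^n(k_v,A)$ are finite; for nonarchimedean local
fields see \cite[(7.1.8)]{NSW}. The following fact is \cite[Lemma~1.3]{Sa}.

\begin{lemma}\label{injective}
For $v\in S\smallsetminus T_0$, the map $H^n(\cO_v,A)\to H^n(k_v,A)$ is injective.
\end{lemma}

\begin{proof}
Let $L$ be the fixed field of a lift of Frobenius to a separable closure of $k_v$. The
absolute Galois group of $L$ maps isomorphically to
$\pi_1(\Spec\cO_v)=\widehat{\Z}$. Hence $H^n(\cO_v,-)\to H^n(L,-)$ is bijective for
locally constant, constructible sheaves, and by the hypercohomology spectral sequence
also for $A$. This map factors through $H^n(k_v,A)$.
\end{proof}

\begin{lemma}\label{trivial}
Let $b:A\to\mu[n]$ be a morphism on $U_T$ whose class vanishes in $\hat H^n(k_v,DA)$.
Then $b_*:\hat H^q(k_v,A)\to\hat H^{q+n}(k_v,\mu)$ is zero for all $q$.
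\end{lemma}

\begin{proof}
The natural map $H^*(k_v,DA)\to\Ext^*_{k_v,\Lambda}(A,\mu)$ is linear over
$H^*(k_v,\Lambda)$ and sends the class of $b$ to $b|_{k_v}$. This settles the
nonarchimedean case, and the complex case is trivial. For real $v$, let
$u\in H^2(G,\Lambda)$ be the class of the extension
\[
0\lang\Lambda\lang\Lambda[G]\xrightarrow{1-\sigma}\Lambda[G]\lang\Lambda\lang0.
\]
The middle terms are induced, so $u$ acts bijectively on the Tate cohomology of every
bounded complex. In large degrees, the ordinary and the Tate cohomology of $DA$ agree.
Hence $u^j\cup b=0$ in $H^{n+2j}(k_v,DA)$ for large $j$. It follows that
$u^j\circ b|_{k_v}=0$, so $u^jb_*=0$, and finally $b_*=0$.
\end{proof}

\section{Artin-Verdier duality in the limit}\label{limit}

\begin{definition}
For $T\subset\Sigma\subset S$, where $\Sigma$ may be infinite, put
\[
C(T,\Sigma)=\cone\Big(\Gamma(U_T,I)\lang\prod_{v\in T}\hat\Gamma(k_v,I)\times
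\prod_{v\in\Sigma\smallsetminus T}\Gamma(\cO_v,I)\Big)[-1].
\]
\end{definition}

\noindent
For $T\subset T'\subset\Sigma\subset\Sigma'$ there are restriction maps
$C(T,\Sigma)\to C(T',\Sigma)$ and projections $C(T,\Sigma')\to C(T,\Sigma)$, and these
commute with each other. A morphism in $D^b_c(U_T)$ is a homotopy class of maps between
injective resolutions. It therefore acts on the cohomology of all these complexes,
compatibly with both kinds of maps.

\begin{lemma}\label{excision}
The restriction $C(T,\Sigma)\to C(T',\Sigma)$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
We may assume $T'=T\cup\{v\}$ with $v\notin T$. The factors at the other places do not
change, so the claim is that the square
\[
\begin{tikzcd}
\Gamma(U_T,I)\rar\dar&\Gamma(U_{T'},I)\dar\\
\Gamma(\cO_v,I)\rar&\Gamma(k_v,I)
\end{tikzcd}
\]
induces a quasi-isomorphism between the cones of its rows. Up to a shift, these cones
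compute the cohomology with support in $v$ of $U_T$ and of its henselization at $v$.
The two agree by excision \cite[III,\,1.28]{Mi}.
\end{proof}

So the group $K^n_\Sigma(A):=H^n(C(T,\Sigma))$ is independent of $T$. Setting
\[
M^n(T,\Sigma)=\prod_{v\in T}\hat H^n(k_v,A)\times
\prod_{v\in\Sigma\smallsetminus T}H^n(\cO_v,A),
\]
a profinite group, we have long exact sequences
\begin{equation}\label{basic}
\cdots\to K^n_\Sigma(A)\to H^n(U_T,A)\to M^n(T,\Sigma)
\xrightarrow{\partial}K^{n+1}_\Sigma(A)\to\cdots,
\end{equation}
covariant in $T$ and contravariant in $\Sigma$.

For $\Sigma=T$ the construction makes sense for any abelian sheaf and is the definition
of the compactly supported cohomology of $U_T$, modified at the real places, in
\cite[II,\,\S2]{ADT}. (The choice of acyclic resolutions, and of henselizations or
completions, does not affect it.) In our notation, the classical duality theorem
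\cite[II, 2.6 and 3.1]{ADT} reads as follows.

\begin{theorem}[Artin-Verdier duality]\label{AV}
There is an isomorphism $\tr:K^3_T(\Gm)\to\Q/\Z$ such that
$\tr\circ\,\partial=\sum_{v\in T}\inv_v$ on $\prod_{v\in T}\Br(k_v)$. For a
constructible sheaf $E$ on $U_T$ and $n\in\Z$, the Yoneda pairing
\[
K^n_T(E)\times\Ext^{3-n}_{U_T}(E,\Gm)\lang K^3_T(\Gm)\cong\Q/\Z
\]
is a perfect pairing of finite groups.
\end{theorem}

We also write $\tr$ for the induced map on $K^3_T(\mu)$. By the Kummer sequence,
$R\IHom_\Z(\Lambda,\Gm)=\mu$. Hence $\Ext^*_{U_T}(E,\Gm)=H^*(U_T,DE)$ by adjunction if
$E$ is a sheaf of $\Lambda$-modules. Truncation and the five lemma now show that
\begin{equation}\label{AVcomplex}
K^n_T(A)\times H^{3-n}(U_T,DA)\lang\Q/\Z,\qquad\langle x,b\rangle=\tr(b_*x),
\end{equation}
is a perfect pairing of finite groups. In particular, $H^n(U_T,A)$ is finite by
\eqref{basic}.

\begin{proposition}\label{compact}
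The pairings \eqref{AVcomplex} induce an isomorphism
\[
K^n_S(A)\cong H^{3-n}(\cS,DA)^\vee.
\]
For the resulting profinite topology, the maps in \eqref{basic} with $\Sigma=S$ are
continuous.
\end{proposition}

\begin{proof}
Fix $T$ and let $\Sigma$ run through the finite sets between $T$ and $S$. The sequences
\eqref{basic} then consist of finite groups, so their inverse limit is an exact sequence
of profinite groups and continuous maps. The sequence for $S$ maps to this limit,
bijectively on the terms $H^n(U_T,A)$ and $M^n(T,S)$. By the five lemma,
\[
K^n_S(A)\cong\varprojlim_\Sigma K^n_\Sigma(A).
\]
Since $H^{3-n}(\cS,DA)=\varinjlim H^{3-n}(U_\Sigma,DA)$, it remains to see that for
finite $\Sigma\subset\Sigma'$ the projection $\pi:K^n_{\Sigma'}(A)\to K^n_\Sigma(A)$ is
dual to restriction. As $\pi$ commutes with $b_*$ for $b\in H^{3-n}(U_\Sigma,DA)$, this
amounts to the equality $\tr\circ\,\pi=\tr$ on $K^3_{\Sigma'}(\mu)$. On
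$\partial H^2(k_{v_0},\mu)$ both sides are given by $\inv_{v_0}$. In particular, this
subgroup has order $m$. So has $K^3_{\Sigma'}(\mu)$, being dual to
$H^0(U_{\Sigma'},\Lambda)$, and the equality follows.
\end{proof}

\section{The main results over the base}\label{main}

Let $P^n(A)$ be the restricted product of the groups $\hat H^n(k_v,A)$, $v\in S$, with
respect to the images of the $H^n(\cO_v,A)$. By Lemma~\ref{injective}, it is the
increasing union of the compact open subgroups $M^n(T,S)$, and in particular locally
compact. Let $\Sha^n(A)$ be the kernel of the localization map
$\lambda:H^n(\cS,A)\to P^n(A)$, whose source carries the discrete topology.

\begin{theorem}\label{sequence}
There is a long exact sequence of strict homomorphisms
\[
\cdots\to H^n(\cS,A)\xrightarrow{\lambda}P^n(A)\xrightarrow{\partial}
H^{2-n}(\cS,DA)^\vee\xrightarrow{\alpha}H^{n+1}(\cS,A)\to\cdots.
\]
The maps $\lambda$ are proper and the groups $\Sha^n(A)$ are finite. For $y\in P^n(A)$,
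$b\in H^{2-n}(\cS,DA)$ and all sufficiently large $T$, we have
\begin{equation}\label{formula}
(\partial y)(b)=\pm\sum_{v\in T}\inv_v(b_*y_v),
\end{equation}
with a sign depending only on $n$.
\end{theorem}

\begin{proof}
Take $\Sigma=S$ in \eqref{basic}, pass to the direct limit over $T$ and insert
Proposition~\ref{compact}. This gives the exact sequence. If $y\in M^n(T,S)$ and $b$ is
defined on $U_T$, then $(\partial y)(b)=\tr\big(b_*\partial((y_v)_{v\in T})\big)$,
computed in $K^3_T(\mu)$. As $b_*$ commutes with $\partial$ up to sign, \eqref{formula}
follows from $\tr\circ\,\partial=\sum\inv_v$.

The remaining assertions come from the finiteness of $H^*(U_T,A)$ in \eqref{basic}. The
map $\alpha$ factors continuously through $H^{n+1}(U_T,A)$. So it is strict, and its
image $\Sha^{n+1}(A)$ is finite.

The map $\partial$ sends the compact open subgroup $M^n(T,S)$ continuously onto the
kernel of $K^{n+1}_S(A)\to H^{n+1}(U_T,A)$, which is open. A continuous surjective
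homomorphism of profinite groups is open. Hence $\partial$ is continuous and open, and
thus strict.

Finally, $\im(\lambda)\cap M^n(T,S)=\ker(\partial)\cap M^n(T,S)$ is the image of
$H^n(U_T,A)$, hence finite. So $\im(\lambda)$ is discrete and $\lambda$ is strict. Every
compact subset of $P^n(A)$ lies in some $M^n(T,S)$, and its preimage is finite because
$\ker(\lambda)$ is.
\end{proof}

\begin{theorem}\label{duality}
For every $n\in\Z$, the rule $(\alpha(x),b)\mapsto x(b)$ defines a perfect pairing of
finite groups
\[
\Sha^n(A)\times\Sha^{3-n}(DA)\lang\Q/\Z.
\]
\end{theorem}

\begin{proof}
By Theorem~\ref{sequence}, both groups are finite and $\alpha$ identifies $\Sha^n(A)$
with
\[
\coker\big(\partial:P^{n-1}(A)\lang H^{3-n}(\cS,DA)^\vee\big).
\]
By \eqref{formula} and Lemma~\ref{trivial}, the characters in the image of $\partial$
vanish on $\Sha^{3-n}(DA)$. Restriction of characters therefore induces a surjection
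\begin{equation}\label{surjection}
\Sha^n(A)\twoheadrightarrow\Sha^{3-n}(DA)^\vee.
\end{equation}
The same applies to $DA$ in degree $3-n$. With biduality we get
\[
\#\Sha^n(A)\ \ge\ \#\Sha^{3-n}(DA)\ \ge\ \#\Sha^n(DDA)\ =\ \#\Sha^n(A),
\]
so \eqref{surjection} is bijective.
\end{proof}

\section{Proofs of Theorems A and B}

The argument proves the variant with compact support at the same time.

\begin{thmABC}[Poitou-Tate exact sequence with compact support]\label{thmC}
All assertions of Theorem~\ref{thmB} remain true when cohomology with and without
compact support are interchanged. The rows of the exact sequence then read
\[
\cdots\to H^i_c(\cX,\cF)\xrightarrow{\lambda_{i,c}}P^i_c(\cX,\cF)\to
H^{2r+2-i}(\cX,\cF')^\vee\to\cdots.
\]
\end{thmABC}

\begin{proof}[Proof of Theorems \ref{thmA}, \ref{thmB} and \ref{thmC}]
We apply Section~\ref{main} to the two direct images of $\cF$ on a regular model.

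\medskip\noindent
\underline{Step 1}. \emph{The model.} For large $T_0$, the scheme $\cX$ extends to a
flat, separated scheme of finite type $f:\cY\to U_{T_0}$, and $\cF$ extends to a locally
constant, constructible sheaf on $\cY$. The non-regular locus of the excellent scheme
$\cY$ is closed. Its image in $U_{T_0}$ is constructible and misses $\cS$, because $\cX$
and $\cY$ have the same local rings at the points of $\cX$. This image is therefore a
finite set of places in $S$. After adding them to $T_0$, the scheme $\cY$ is regular and
Corollary~\ref{exchange} applies.

\medskip\noindent
\underline{Step 2}. \emph{The terms.} For $A=Rf_*\cF$ we have
\[
H^i(\cS,A)=H^i(\cX,\cF),\qquad \hat H^i(k_v,A)=\hat H^i(X_v,\cF)\quad(v\in S),
\]
and $H^i(\cO_v,A)=H^i(\cY\otimes\cO_v,\cF)$ for almost all $v\in S$. The first equality
follows by passing to the limit over the $U_T$. The other two follow from (c) of
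Section~\ref{geometry}, since every $\Spec k_v$ and almost every $\Spec\cO_v$ maps into
the open subscheme provided there. All three are base change maps, so they commute with
restriction. Hence $P^i(A)=P^i(\cX,\cF)$ as topological groups, $\lambda=\lambda_i$ and
$\Sha^i(A)=\Sha^i(\cX,\cS,\cF)$. By (a), the same holds for $Rf_!\cF$ and the groups
with compact support. Everything applies to $\cF'$ as well.

Since $D(Rf_*\cF)\cong Rf_!\cF'[2r]$, Theorem~\ref{duality} for $Rf_*\cF$ is
Theorem~\ref{thmA}. Likewise, Theorem~\ref{sequence} for $Rf_*\cF$ and for $Rf_!\cF$
gives the sequences of Theorems \ref{thmB} and~\ref{thmC}, continued over all $i\in\Z$,
with all the finiteness and topological assertions.

\medskip\noindent
\underline{Step 3}. \emph{The ends of the sequences.} By flatness, the image of
$X_{v_0}$ meets every connected component of $\cX$. A section of $\cF$ which vanishes on
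$X_{v_0}$ is therefore zero. As $H^0_c\subset H^0$, both $\Sha^i$ and $\Sha^i_c$ vanish
for $i\le0$, with coefficients $\cF$ or $\cF'$. By Theorem~\ref{thmA} they also vanish
for $i\ge2r+3$. So in both sequences the maps $\alpha$ into degrees $0$ and $2r+3$ are
zero, which cuts out the $6r+9$ terms.

For $i\ge2r+3$ we have just seen that $\lambda_i$ and $\lambda_{i,c}$ are injective. They
are surjective because the next term is dual to a cohomology group of negative degree
$2r+2-i$. Finally, let $v$ be nonarchimedean. Then $k_v$ has cohomological dimension $2$
\cite[(7.1.8)]{NSW}, and the geometric cohomology of $X_v$, with or without compact
support, vanishes above degree $2r$ \cite[VI,\,1.1]{Mi}. Hence
$H^i(X_v,\cF)=H^i_c(X_v,\cF)=0$ for $i\ge2r+3$, and only the archimedean places
contribute to $P^i(\cX,\cF)$ and $P^i_c(\cX,\cF)$.
\end{proof}

\end{document}
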